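\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\Proof#1{\noindent{\bf Proof#1:} }
\def\endProof{\hfill$\Box$\medskip}
\def\Cx{\mathbb{C}}
\def\Rl{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\bA{\mathbf{A}}
\def\bC{\mathbf{C}}

\begin{document}

\title{Complete classification of symmetries and conservation laws
of joint potential systems for Maxwell's equations and massless spin $s$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All local symmetries and local conservation laws of the joint
electric-magnetic potential system for Maxwell's equations in Lorentz gauge
are classified, with no restriction on order, parity, linearity or
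coordinate dependence. The same is done for Penrose's first-order potential
systems for a massless field of any spin $s\geq1$ on Minkowski space.
This gives all symmetries of the field equations that can be written in
terms of these potentials, together with explicit dimension formulas.
As a main result, the conservation laws invariant under the residual gauge
freedom are determined. Modulo those that are local in the field strength,
they form a finite-dimensional space of endomorphisms of the symmetric
twistors of rank $2s-2$. For Maxwell's equations this space is spanned by
the helicity, and for the joint potentials of linearized gravity it has
dimension $91$.
\end{abstract}

\maketitle

\section{Introduction}

Introducing potentials into a system of field equations can enlarge both its
symmetry algebra and its supply of conserved currents. The additional ones
are nonlocal in the original field. A familiar example is the helicity of
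light \cite{Cal}, which is conserved but has no density built from the
electromagnetic field alone. For any choice of potentials one would like to
have the complete list of such symmetries and currents. One would also like
to know which of the conservation laws are independent of the potential
chosen for a given field.

For field strengths on Minkowski space the local theory is complete.
Anco and Pohjanpelto classified the local conservation laws of Maxwell's
equations \cite{AP1}, and then the local conservation laws \cite{AP2} and
local symmetries \cite{PA} of massless fields of any positive spin.

Anco and The \cite{AT} studied the joint system for the electric and magnetic
potentials in Lorentz gauge. They classified its symmetries within an ansatz
that is linear, of first order with scalar principal part, and even under
duality. The result is a 38-dimensional algebra, from which they obtained
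14 nonlocal symmetries and 15 nonlocal conservation laws of Maxwell's
equations. They left open the odd-parity symmetries of first order, the
classification of symmetries and currents to all orders, and the extension
to higher spin.

Further currents involving potentials have been constructed since. These
include a covariant helicity tensor in Lorentz gauge \cite{AAR}, helicity and
spin currents of linearized gravity \cite{AAB}, and currents associated with
conformal symmetry in linearized gravity \cite{Toth}. Closest to our main
result, Smirnov and Vasiliev \cite{SV} constructed currents bilinear in higher
spin connections that are not gauge invariant but have gauge-invariant charges.
We are not aware of an all-order classification for the potential systems
considered here.

In this paper we settle the three problems left open above. We treat
Penrose's potentials of type $(a,b)$, where $a,b\geq1$ and $a+b=2s$.
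The system of \cite{AT} is the case $a=b=1$.
Theorems~\ref{thm:sym} and~\ref{thm:cl} give all local symmetries and
conservation laws of these systems, and Theorem~\ref{thm:shadow} gives all
symmetries of the spin $s$ equations that depend on the potentials. For
Maxwell's equations, the 38 symmetries of \cite{AT} lie in a 208-dimensional
space of linear first-order symmetries, and the 15 conservation laws lie in
an 84-dimensional space of quadratic laws with at most one derivative.
Our main result, Theorem~\ref{thm:main}, shows that the gauge-invariant
conservation laws modulo the local ones form a space of dimension exactly
\begin{equation}
\binom{2s+1}{3}^2-\Big(\sum_{i=b}^{2s-2}(i+1)(2s-1-i)\Big)^2 .
\label{maindim}
\end{equation}
In particular, for Maxwell's equations the helicity is the only one.

Several ingredients are known. The potentials and the operators that raise
and lower helicity are due to Penrose \cite{Pen,PR}. Induction on Killing
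spinor symbols is the method of \cite{PA,Eas}, and the use of Koszul homology
for conservation laws is standard \cite{BG}. Currents with twistor polynomials
as parameters appear in \cite{GSV}. The oscillator algebras used below, and the
existence of their finite-dimensional quotients, are known from
\cite{MV,BS,GG}. The main new step is to express both the existence of a
current and its gauge invariance through these quotients.

Sec.~\ref{sec:prelim} fixes notation. In Sec.~\ref{sec:tools} we classify the
operators between massless fields and compute the homology that we need.
Sec.~\ref{sec:analysis} treats the potential systems, and
Sec.~\ref{sec:nonlocal} gives the consequences for the field equations.
Some remarks follow in Sec.~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

We use the two-spinor notation of \cite{PR} on Minkowski space $\Rl^4$, with
$\alpha,\beta,\gamma,\delta$ as spacetime indices, and write $C^\infty$ for the
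smooth complex functions on $\Rl^4$. For $c>0$, a \emph{field of index $c$} is a
symmetric spinor satisfying
\begin{equation}
\partial^{A_1}_{A'}\phi_{A_1\cdots A_c}=0 .
\label{field}
\end{equation}
Fields of index $-c$ have primed indices instead, and fields of index $0$
are scalar solutions of the wave equation. In all cases the components
satisfy the wave equation.

Let $R=\Cx[\lambda_A,\mu_{A'}]$, with $\mu_{0'},\mu_{1'}$ abbreviated to
$\mu_0,\mu_1$. Let $R_c$ be the span of the monomials of \emph{index}
$\deg_\lambda-\deg_\mu=c$. It is a module over $S=\Cx[p_\alpha]$ through
$p_{AA'}=\lambda_A\mu_{A'}$. Put $e=\exp(x^{AA'}\lambda_A\mu_{A'})$.
The totally symmetrized derivatives of a field of index $c$ are coordinates
on its prolonged solution jet space (Penrose's exact sets
\cite[Sec.~5.10]{PR}; see also \cite{PA}). Evaluation on the plane wave
$\lambda_{A_1}\cdots\lambda_{A_c}e$, or on its primed analogue, therefore
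identifies the span of these coordinates with $R_c$. A derivative of order
$r$ corresponds to a polynomial of degree $|c|+2r$. Linear jet functions with
smooth coefficients form the space
\[
\cM_c=C^\infty\otimes R_c ,
\]
on which the total derivative acts as $D_\alpha=\partial_\alpha+p_\alpha$.
We write $\phi[h]$ for the jet function given by $h\in\cM_c$.

Fix $a,b\geq1$ and put $n=a+b=2s$. The \emph{potential system of type $(a,b)$}
for a field $\phi$ of index $n$ is
\begin{equation}
\partial^{A_1}_{A'}\psi_{A_1\cdots A_a}^{B'_1\cdots B'_b}=0,
\label{pot}
\end{equation}
where $\psi$ is symmetric in each set of indices and
\[
\phi_{A_1\cdots A_aB_1\cdots B_b}
=\partial_{B_1B'_1}\cdots\partial_{B_bB'_b}\psi_{A_1\cdots A_a}^{B'_1\cdots B'_b}.
\]
The joint potential system of \cite{AT} in Lorentz gauge is
\begin{equation}
d\bC=*d\bA,\qquad \partial^\alpha\bA_\alpha=\partial^\alpha\bC_\alpha=0 .
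\label{jps}
\end{equation}
For $\psi=\bA+i\bC$ these equations read $*d\psi=-i\,d\psi$ and
$\partial^\alpha\psi_\alpha=0$. They are the symmetric and skew parts of
$\partial^A_{A'}\psi_{AB'}=0$, so \eqref{jps} is the system of type $(1,1)$.
For type $(2,2)$, the real and imaginary parts of $\psi$ are a dual pair of
trace-free, divergence-free solutions of the linearized Einstein equations.

The primed indices of $\psi$ take no part in \eqref{pot}. Thus $\psi$ consists of
$b+1$ fields $\psi_0,\dots,\psi_b$ of index $a$. With a binomial normalization
of these components,
\[
\phi[h]=\sum_j\psi_j[m_jh],\qquad \bar\phi[h]=\sum_j\bar\psi_j[\bar m_jh],\qquad
m_j=\mu_0^{b-j}\mu_1^j,\quad \bar m_j=\lambda_0^{b-j}\lambda_1^j .
\]
The \emph{residual gauge transformations} are $\psi\to\psi+G\chi$, where
$\chi_0,\dots,\chi_{b-1}$ are fields of index $a-1$, $\chi_{-1}=\chi_b=0$, and
\[
(G\chi)_j[h]=\chi_j[\mu_1h]-\chi_{j-1}[\mu_0h].
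\]
For \eqref{jps} this amounts to adding the gradient of a complex solution of
the wave equation. On linear coordinates, the two maps give an exact sequence
\begin{equation}
0\to R_n\to R_a^{b+1}\to R_{a-1}^{b}\to X\to0,
\label{seq}
\end{equation}
with maps $h\mapsto(m_jh)$ and $(h_j)\mapsto(\mu_1h_j-\mu_0h_{j+1})$.
Exactness follows by comparing monomials. The cokernel $X$ is annihilated by
the maximal minors $\pm m_j$ of the second map, so it is finite-dimensional.
The functor ${\rm Hom}_S(\,\cdot\,,C^\infty)$ is exact on finitely generated
modules \cite{Pal}. Hence every smooth $\phi$ has a potential, unique up to $G\chi$.

Let $\cA$ denote the smooth complex functions of $x$ and finitely many
coordinates on the solution jet space of \eqref{pot}. All identities are
understood on this space.

\begin{defn}
A \emph{symmetry} of the potential system is a solution $Q$ of \eqref{pot},
written with total derivatives, whose components lie in $\cA$.
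A \emph{shadow} \cite{KV} is a solution $\Phi$ of the index $n$ field equation
with components in $\cA$. Either is \emph{elementary} if it depends on $x$ only.
A \emph{conservation law} is a class of currents $J^\alpha\in\cA$ with
$D_\alpha J^\alpha=0$, modulo curls $D_\beta\Theta^{\alpha\beta}$ of skew tensors.
A shadow or conservation law is \emph{local} if it can be written in terms
of $x$ and the jets of $\phi,\bar\phi$. A conservation law is \emph{invariant}
if $J[\psi+G\chi]-J[\psi]$ is a curl on the solution jet space of $(\psi,\chi)$.
\end{defn}

The \emph{weight} of a quadratic current is the largest total number of
derivatives on the potentials in any of its terms. The weight of a
conservation law is the least weight of a representative. Currents may be complex. Each space
of conservation laws that we count is stable under conjugation, so its complex
dimension is the number of independent real laws.

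Finally, let $K_{k,l}$ be the space of Killing spinors of type $(k,l)$. These
are the $\sigma\in C^\infty\otimes R$ of degree $k$ in $\lambda$ and $l$ in $\mu$ with
$\lambda^A\mu^{A'}\partial_{AA'}\sigma=0$. We use their classical description by
trace-free symmetric twistors \cite[Sec.~6.7]{PR}, \cite[Lemma~2.1]{PA}:
\emph{the algebra $\bigoplus K_{k,l}$ is generated by the eight elements}
\begin{equation}
\lambda_A,\quad (x\lambda)^{A'}=x^{AA'}\lambda_A,\qquad
\mu_{A'},\quad (x\mu)^A=x^{AA'}\mu_{A'},
\label{gens}
\end{equation}
\emph{subject only to the relation $\lambda_A(x\mu)^A=\mu_{A'}(x\lambda)^{A'}$.}
Consequently
\[
\kappa(k,l):=\dim K_{k,l}=N(k,l)-N(k-1,l-1),\qquad
N(k,l)=\binom{k+3}{3}\binom{l+3}{3},
\]
where $N(k,l)=0$ if $k<0$ or $l<0$.

\section{Operators and cohomology}
\label{sec:tools}

\subsection{Operators between massless fields}

Let $\cW$ be the algebra of differential operators in $\lambda,\mu$ with polynomial
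coefficients, filtered by the degree in its eight generators. Let $\cW_d$
consist of the operators that raise the index by $d$. Put
\[
H=\lambda_A\frac{\partial}{\partial\lambda_A}-\mu_{A'}\frac{\partial}{\partial\mu_{A'}},\qquad
\cD(c,c')=\cW_{c'-c}\big/\cW_{c'-c}(H-c).
\]
An element $w\in\cD(c,c')$ defines a map $\hat w:\cM_c\to\cM_{c'}$ by
$\hat wh=e^{-1}w(he)$. This map commutes with $D_\alpha=e^{-1}\partial_\alpha e$. So
\[
(L_w\phi)[h]=\phi[\hat wh]
\]
defines a differential operator $L_w$ taking fields of index $c'$ to fields of
index $c$, and $L_{uv}=L_vL_u$. The eight generators give Penrose's helicity
raising and lowering operators. If $w$ has degree $m$, the part of $\hat w$ that
raises degree by $m$ is multiplication by the \emph{symbol} $\sigma_w$. It is obtained
from the leading terms of $w$ by the substitution
$\partial/\partial\lambda\to x\mu$, $\partial/\partial\mu\to x\lambda$.

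\begin{thm}\label{thm:op}
Let $c,c'$ be any integers. Every linear jet function of a field of index
$c'$ that solves the index $c$ equation equals $L_w\phi$ for a unique
$w\in\cD(c,c')$. The space $\cD(c,c')$ acts faithfully on $R_c$, and the symbol identifies
its associated graded space with $\bigoplus_{k-l=c'-c}K_{k,l}$. If
$0\neq\sigma_w\in K_{k,l}$, then $L_w$ has order $\frac12(k+l+|c|-|c'|)$.
\end{thm}

The cases $c'=\pm c\neq0$ are equivalent to the linear part of the
classification in \cite{PA}. We need the other cases as well.

\Proof{}
Such a jet function is the same thing as a $C^\infty$-linear map
$E:\cM_c\to\cM_{c'}$ commuting with $D_\alpha$. Since $R_c$ is finitely generated
over $S$, we can write $E=E_m+E_{m-2}+\cdots$, where $E_i$ raises degree by $i$
and $E_m\neq0$. For $h\in R_c$, commutation gives
\[
E_m(p_\alpha h)=p_\alpha E_m(h),\qquad
E_{m-2}(p_\alpha h)=p_\alpha E_{m-2}(h)+\partial_\alpha E_m(h).
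\]
By the first equation $E_m$ is $R_0$-linear. For $h,h'\in R_c$ and
$0\ne t\in R_{-c}$ it follows that $th'E_m(h)=E_m(thh')=thE_m(h')$.
Take $h,h'$ to be $\lambda_0^c,\lambda_1^c$ if $c\geq0$, and $\mu_0^{-c},\mu_1^{-c}$ if $c<0$.
This shows that $E_m$ is multiplication by some $\sigma\in C^\infty\otimes R$.
In particular $m\geq0$. Applying the second equation twice gives
\[
0=E_{m-2}(p^\alpha p_\alpha h)=2(p^\alpha\partial_\alpha\sigma)h ,
\]
so $\sigma$ is a Killing spinor. By \eqref{gens}, $\sigma=\sigma_w$ for some $w$ of
degree $m$. Subtracting $\hat w$ lowers $m$, and existence follows by induction.

If $\sigma_w=0$, the leading part of $w$ is a multiple of the relation among the
generators \eqref{gens}, which is the leading part of $H-c$. So the degree of $w$
can be lowered modulo $\cW_{c'-c}(H-c)$. Thus every nonzero class has a nonzero
symbol, which proves uniqueness and identifies the graded space. If $w$
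annihilates $R_c$, expanding $e$ in powers of $x$ shows that $\hat w=0$.
The order $r$ is determined by $|c|+k+l=|c'|+2r$.
\endProof

Let $\sharp$ be the involutive anti-automorphism of $\cW$ that fixes $\lambda$ and
$\partial/\partial\mu$ and changes the signs of $\mu$ and $\partial/\partial\lambda$.
Since $H^\sharp=-H$, it maps $\cD(c,c')$ onto $\cD(-c',-c)$. The symbol of $w^\sharp$ is
$\sigma_w(x,\lambda,-\mu)$.

\begin{lem}\label{lem:div}
If $w_0,\dots,w_b\in\cD(c,a)$ satisfy $\mu_1w_j=\mu_0w_{j+1}$, then $w_j=m_jz$ for
a unique $z\in\cD(c,n)$. If $w_0,\dots,w_b\in\cD(c,-a)$ satisfy
$\lambda_1w_j=\lambda_0w_{j+1}$, then $w_j=\bar m_jz$ for a unique $z\in\cD(c,-n)$.
\end{lem}

\Proof{}
By \eqref{seq}, $\hat w_j=m_jE$ for a unique $C^\infty$-linear map $E:\cM_c\to\cM_n$.
Multiplication by $m_j$ is injective and commutes with $D_\alpha$, so $E$ commutes
with $D_\alpha$. Now apply Theorem~\ref{thm:op}. The second statement is the
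conjugate one.
\endProof

\subsection{Koszul homology}

On a tensor product $Z$ of $S$-modules, let $P_\alpha$ be the sum of the actions
of $p_\alpha$ on the factors. Let $H_i(Z)$ be the homology of the complex of
$Z$-valued skew tensors of rank $i$ under contraction with $P_\alpha$. We let $S$
act on $C^\infty$ by differentiation, so $H_1(\cM_c)$ is the space of linear
conservation laws. On $R\otimes R=\Cx[\lambda,\mu,\lambda',\mu']$, a vertical bar
denotes restriction to $\lambda'=\lambda$, $\mu'=-\mu$. Note that $P_\alpha|=0$.

\begin{lem}\label{lem:kos}
Let $c\geq1$.

{\rm(i)} Every class in $H_1(\cM_c)$ contains an \emph{elementary current}
$\phi^{A}{}_{A_2\cdots A_c}\,\omega^{A_2\cdots A_cA'}$, where $\omega(x)$ solves
$\partial^{(A_1}_{A'}\omega^{A_2\cdots A_c)A'}=0$.

{\rm(ii)} $H_1(R_c\otimes R\otimes R)=0$.

{\rm(iii)} $H_2(R_c\otimes R_{c'})=0$ for every $c'$. Each homogeneous 1-cycle
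$J$ in $R_c\otimes R_{c'}$ satisfies $J^{AA'}|=-\lambda^A\mu^{A'}\sigma$ for a
polynomial $\sigma$, and $\sigma=0$ if and only if $J$ is a boundary. A nonzero
$\sigma$ has degree at least $c-1$ in $\lambda$.
\end{lem}

\Proof{}
Introduce a commuting spinor $\nu$ and put $\ell_{A'}(p)=p_{AA'}\nu^A$.
The module $R_c$ is generated by the components of $\phi$, with
\eqref{field} as relations. So it is the part of $\nu$-degree $c$ in
$S[\nu]/(\ell_{0'},\ell_{1'})$, via $\nu\to\lambda$. As $\ell_{0'},\ell_{1'}$ are
coprime, the $\nu$-degree $c$ part of their Koszul complex is a free resolution
of $R_c$.

Let $Y$ be any $S$-module, with action denoted by $p'$. Since
$S\otimes Y=Y[P]$, its homology is $Y$ in degree zero, with $p$ acting as $-p'$,
and vanishes otherwise. Hence $H_i(R_c\otimes Y)$ is the homology of
\begin{equation}
0\to Y[\nu]_{c-2}\to Y[\nu]_{c-1}^{\,2}\to Y[\nu]_c\to0,
\label{small}
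\end{equation}
with maps $\theta\mapsto\ell^{A'}(p')\theta$ and $\omega^{A'}\mapsto\ell_{A'}(p')\omega^{A'}$.
A 1-cycle $\omega$ satisfies $P_{AA'}\nu^A\omega^{A'}=\ell_{A'}(p)\omega^{A'}$, so it
corresponds to the current $J^{AA'}=\nu^A\omega^{A'}$ with $\nu\to\lambda$.
Taking $Y=C^\infty$ proves (i).

For $Y=R\otimes R$ we have
$\ell_{A'}(p')=(\lambda'_A\nu^A)\mu'_{A'}+(\lambda''_A\nu^A)\mu''_{A'}$.
A common factor of these two polynomials would be independent of $\mu',\mu''$. It
would then divide both $\lambda'_A\nu^A$ and $\lambda''_A\nu^A$, and so be constant.
Thus \eqref{small} is exact in the middle, which proves (ii).

For $Y=R_{c'}$ we have $\ell_{A'}(p')=t\mu'_{A'}$ with $t=\lambda'_A\nu^A$. The first map
in \eqref{small} is injective, so $H_2=0$. The 1-cycles are
$\omega^{A'}=\mu'^{A'}\theta(\nu,\lambda',\mu')$, where $\theta$ has degree $c-1$ in $\nu$,
and such a cycle is a boundary exactly when $t$ divides $\theta$. The
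corresponding current has $\sigma=\theta(\lambda,\lambda,-\mu)$. Because $\theta$ is
homogeneous in $\nu$ and $\lambda'$ separately, $\sigma=0$ exactly when $\theta$ vanishes
on $t=0$, that is, when $t$ divides $\theta$. Boundaries restrict to zero since
$P_\alpha|=0$. This proves (iii).
\endProof

\subsection{Absence of higher nonlinear terms}

\begin{prop}\label{prop:lin}
A function $Q\in\cA$ with $D^\alpha D_\alpha Q=0$ is affine in the jet coordinates.
Every conservation law of \eqref{pot} is uniquely the sum of a linear and a
quadratic conservation law.
\end{prop}

\Proof{}
Let $M=R_a^{b+1}\oplus R_{-a}^{b+1}$ be the span of the jet coordinates of
$\psi,\bar\psi$. The $k$th derivative of $Q$ with respect to these coordinates is an
element $Q^{(k)}$ of $\cA\otimes M^{\otimes k}$. The system is linear, so
\[
(D_\alpha Q)^{(k)}=(D_\alpha\otimes1+1\otimes P_\alpha)Q^{(k)} .
\]
The first term preserves the degree in $M^{\otimes k}$, and the second raises it by
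two. If $D^\alpha D_\alpha Q=0$, the top-degree part of $Q^{(2)}$ is annihilated by the
nonzero polynomial $P^\alpha P_\alpha=2\lambda_A\lambda'^A\mu_{A'}\mu'^{A'}$.
Hence $Q^{(2)}=0$.

If $J$ is conserved, the top-degree part of $J^{(3)}$ is a 1-cycle. By
Lemma~\ref{lem:kos}(ii) and its conjugate, it is a boundary. Subtracting a curl
lowers the degree, so by induction $J^{(3)}$ is the curl of some $\Theta$ with
components in $\cA\otimes M^{\otimes3}$. Write $\Psi$ for the jet coordinates. The
remainder of $J$ after its Taylor polynomial of degree two is
\[
\tfrac12\int_0^1(1-t)^2J^{(3)}(x,t\Psi)(\Psi,\Psi,\Psi)\,dt .
\]
Scaling $\Psi$ commutes with $D_\alpha$, so this is the curl of the same integral
formed from $\Theta$. The three Taylor terms are separately conserved, and the
term independent of $\Psi$ is a curl by the Poincar\'e lemma. Uniqueness holds
because the Taylor terms of a curl are curls.
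\endProof

\section{Analysis of the potential systems}
\label{sec:analysis}

\subsection{Symmetry analysis}

\begin{thm}\label{thm:sym}
Every symmetry of \eqref{pot} is uniquely the sum of an elementary symmetry
and a linear symmetry
\begin{equation}
Q_j=\sum_k\big(L_{u_{jk}}\psi_k+L_{v_{jk}}\bar\psi_k\big),\qquad
u_{jk}\in\cD(a,a),\quad v_{jk}\in\cD(a,-a).
\label{sym}
\end{equation}
All $u_{jk},v_{jk}$ occur. The linear symmetries of order at most $r$ form a real
vector space of dimension $2(b+1)^2\big[N(r,r)+N(r-a,r+a)\big]$.
\end{thm}

For the joint system \eqref{jps} and $r=1$ the dimension is $208$. It splits
into $128$ symmetries that are linear in $\psi$, which are even under duality,
and $80$ that are linear in $\bar\psi$, which are odd. The 38 symmetries of
\cite{AT} are those with $v=0$ and with first-order symbol of $u$ proportional
to $\delta_{jk}$. Their internal transformations are the constant matrices
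$u_{jk}$, acting on the primed index of $\psi$.

\Proof{}
The components of $Q$ satisfy the wave equation, so they are affine by
Proposition~\ref{prop:lin}. Theorem~\ref{thm:op} gives \eqref{sym}. The symbols of
order $r$ fill $K_{r,r}$ for $u_{jk}$ and $K_{r-a,r+a}$ for $v_{jk}$. Summing over the
order gives the dimension.
\endProof

\subsection{Conservation law analysis}

If $\phi,\phi'$ have indices $1,-1$, then $T^{AA'}(\phi,\phi')=\phi^A\phi'^{A'}$ is
conserved. All quadratic currents come from this one.

\begin{thm}\label{thm:cl}
Every conservation law of \eqref{pot} is a sum of elementary currents and
currents $T(L_u\theta,L_v\theta')$, where $\theta,\theta'$ are among the fields
$\psi_j,\bar\psi_j$ and $L_u\theta$, $L_v\theta'$ have indices $1,-1$. The number of
independent quadratic laws of weight $d$, modulo those of lower weight, is
\begin{equation}
(b+1)^2\kappa(a+d-1,a+d-1)+2\varepsilon_d\,\kappa(2a+d-1,d-1),
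\label{clcount}
\end{equation}
where $\varepsilon_d=\binom{b+2}{2}$ for even $d$ and $\varepsilon_d=\binom{b+1}{2}$ for odd $d$.
\end{thm}

Setting $b=0$ in \eqref{clcount} reproduces the counts of \cite{AP2}. For
\eqref{jps} there are $4$ laws of weight zero and $80$ of weight one. Those of
weight zero, which do not appear in \cite{AT}, are given by the tensor
\[
\Sigma^{\alpha\beta}=\bA^\alpha\bA^\beta+\bC^\alpha\bC^\beta
-\tfrac12\eta^{\alpha\beta}(\bA\cdot\bA+\bC\cdot\bC)
-\epsilon^{\alpha\beta\gamma\delta}\bA_\gamma\bC_\delta .
\]

The proof rests on a description of bilinear currents by operators. Let
$\cB(c,c')$ be the space of conserved currents with components in
$C^\infty\otimes R_c\otimes R_{c'}$, modulo curls. Throughout, $(c,c')\neq(0,0)$.

\begin{prop}\label{prop:bil}
There are injective linear maps $q:\cB(c,c')\to\cD(-c',c)$ with $q(T)=1$ and
\begin{equation}
q\big(J(L_u\,\cdot\,,L_v\,\cdot\,)\big)=u\,q(J)\,v^\sharp .
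\label{nat}
\end{equation}
If a class has least degree $m$, then its image has degree $m-2$.
For $c\geq1$, the space $\cB(c,c')$ is spanned by the currents $T(L_u\phi,L_v\phi')$,
and the symbols of its image fill exactly the spaces $K_{k,l}$ with
$k-l=c+c'$ and $k\geq c-1$.
\end{prop}

\Proof{}
Assume first that $c\geq1$.

\emph{Step 1: symbols.}
Write a conserved current as $J=J_m+J_{m-2}+\cdots$ by degree. Then
\[
P_\alpha J_m^\alpha=0,\qquad \partial_\alpha J_m^\alpha+P_\alpha J_{m-2}^\alpha=0 .
\]
Lemma~\ref{lem:kos}(iii) assigns to $J_m$ a symbol $\sigma(x,\lambda,\mu)$ of degree
$m-2$ and index $c+c'$. Restricting the second equation shows that $\sigma$ is a
Killing spinor. So $\sigma\in K_{k,l}$, with $k\geq c-1$ unless $\sigma=0$.

If $\sigma=0$, then $J_m$ is a boundary, and subtracting a curl lowers the degree
of $J$. Conversely, suppose that $J^\alpha-D_\beta\Theta^{\alpha\beta}$ has degree less
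than $m$. If $\Theta$ has degree greater than $m-2$, its top part is a 2-cycle, and
hence a boundary $P_\gamma\Xi^{\alpha\beta\gamma}$. Subtracting
$D_\gamma\Xi^{\alpha\beta\gamma}$ lowers the degree of $\Theta$ without changing its curl.
So we may assume that $\Theta$ has degree at most $m-2$. Then $J_m$ is a boundary
and $\sigma=0$.

Thus every nonzero class has a well-defined nonzero symbol. Moreover, if a
trivial current has coefficients polynomial in $x$, then the reduction above
writes it as the curl of a $\Theta$ with polynomial coefficients.

\emph{Step 2: spanning.}
For $u\in\cD(1,c)$ and $v\in\cD(-1,c')$, the current $T(L_u\phi,L_v\phi')$ has symbol
\begin{equation}
\sigma_u(x,\lambda,\mu)\,\sigma_v(x,\lambda,-\mu)=\sigma_{uv^\sharp}.
\label{prod}
\end{equation}
A monomial in the generators \eqref{gens} with $k\geq c-1$ has this form:
let $\sigma_u$ be the product of $c-1$ of its factors of index $1$. By induction,
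every class of degree $m$ is a sum of such currents of degree at most $m$.
In particular it has a representative with polynomial coefficients.

The remaining pairs $(c,c')$ are obtained by exchanging the two fields or by
conjugation. Steps 1 and 2 carry over, with the corresponding range of
symbols, and possibly with $T$ replaced by $T'^{AA'}=\phi^{A'}\phi'^A$, whose symbol
is $-1$.

\emph{Step 3: charges.}
Let $\cW$ act on functions on $\Cx^2$ by putting $\mu=i\bar\lambda$, and let $u^t$ denote
the formal transpose. Take $f,g\in C^\infty_0(\Cx^2\setminus0)$ with $Hf=-cf$ and
$Hg=-c'g$. Define fields of indices $c,c'$ by
\[
\phi_f[h]=\int(he)(x,\lambda,i\bar\lambda)\,f\,d^4\lambda,\qquad
\phi'_g[h]=\int(he)(x,\lambda,-i\bar\lambda)\,g\,d^4\lambda .
\]
These fields and all their derivatives decrease rapidly on the slice $x^0=0$.
Integration by parts gives $L_u\phi_f=\phi_{u^tf}$ and $L_v\phi'_g=\phi'_{v^\sharp g}$.

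The map $\lambda\mapsto k=\lambda\bar\lambda$ sends $d^4\lambda$ to a multiple of
$d^3k/|k|$ on the light cone. When $(c,c')=(1,-1)$, the products $\lambda_Af$ and
$\bar\lambda_{A'}g$ are functions of $k$, and the time component of
$\lambda_A\bar\lambda_{A'}$ is $|k|$. Plancherel's theorem therefore gives
\[
\int T^0(\phi_f,\phi'_g)\,d^3x=C\int fg\,d^4\lambda
\]
with a constant $C\neq0$. The same computation for $T'$ gives $-C$.
Curls with polynomial coefficients integrate to zero. So by Steps 1 and 2,
each class satisfies
\begin{equation}
\int J^0(\phi_f,\phi'_g)\,d^3x=C\int f\,q(J)g\,d^4\lambda
\label{charge}
\end{equation}
for some $q(J)\in\cD(-c',c)$, where $J$ is any representative with polynomial
coefficients.

Equation \eqref{charge} determines $q(J)$. Indeed, $g$ may be any element of
$R_{-c'}$ times a radial cutoff, and $\cD(-c',c)$ acts faithfully on $R_{-c'}$.
Property \eqref{nat} follows from \eqref{charge}. By \eqref{prod}, the symbol of
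$q(J)$ is the symbol of the class $J$. This gives injectivity and the statements
about degrees and symbols.
\endProof

\Proof{ of Theorem \ref{thm:cl}}
The first statement follows from Proposition~\ref{prop:lin},
Lemma~\ref{lem:kos}(i) and Proposition~\ref{prop:bil}. By polarization, a
quadratic law consists of three parts: an arbitrary matrix $J_{jk}\in\cB(a,-a)$,
a matrix in $\cB(a,a)$ that is symmetric under exchange of its two arguments,
and a similar matrix in $\cB(-a,-a)$.

Weight $d$ means degree $2a+2d$. So the symbols lie in $K_{a+d-1,a+d-1}$ for the
first part, and in $K_{2a+d-1,d-1}$ for the second. Exchanging the arguments
replaces $\sigma(x,\lambda,\mu)$ by $-\sigma(x,\lambda,-\mu)$, which equals $(-1)^d\sigma$
for the second part. Its symbols are therefore exactly the matrices with
$\sigma_{kj}=(-1)^d\sigma_{jk}$, each of which is attained by symmetrizing a
representative. The third part is conjugate to the second. This gives
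\eqref{clcount}.
\endProof

\section{Nonlocal symmetries and conservation laws of the field equations}
\label{sec:nonlocal}

\subsection{Induced symmetries}

\begin{thm}\label{thm:shadow}
Every shadow is uniquely the sum of an elementary one and
\[
\Phi=\sum_k\big(L_{u_k}\psi_k+L_{v_k}\bar\psi_k\big),\qquad
u_k\in\cD(n,a),\quad v_k\in\cD(n,-a).
\]
{\rm(i)} The symmetry \eqref{sym} induces the shadow with $u_k=\sum_ju_{jk}m_j$ and
$v_k=\sum_jv_{jk}m_j$.

{\rm(ii)} $\Phi$ is local if and only if $u_k=m_kz$ and $v_k=\bar m_kz'$ for some
$z\in\cD(n,n)$, $z'\in\cD(n,-n)$. This holds if and only if $\Phi$ is unchanged by
residual gauge transformations.

{\rm(iii)} The shadows of order at most $r$, modulo local ones, have real dimension
\[
2(b+1)\big[N(r-b,r)+N(r-n,r+a)\big]-2\big[N(r-b,r-b)+N(r-n-b,r+a)\big].
\]
\end{thm}

For Maxwell's equations and $r=1$ the dimension is $14$. So the Killing-Yano
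family of \cite{AT} is complete at first order. At second order there are $194$
more, of which $80$ are odd under duality.

\Proof{}
The form of $\Phi$ follows from Proposition~\ref{prop:lin} and
Theorem~\ref{thm:op}. Since $\phi=\sum_jL_{m_j}\psi_j$, part (i) is immediate, and so
is the first criterion in (ii), by Theorem~\ref{thm:op} applied to $\phi,\bar\phi$.
The condition $\Phi[G\chi]=0$ reads $\mu_1u_k=\mu_0u_{k+1}$ and
$\lambda_1v_k=\lambda_0v_{k+1}$, so Lemma~\ref{lem:div} completes (ii).
At order $r$ the symbols of $u_k$ and $v_k$ fill $K_{r-b,r}$ and $K_{r-n,r+a}$.
Those of $z$ and $z'$ fill $K_{r-b,r-b}$ and $K_{r-n-b,r+a}$. This gives (iii).
\endProof

\subsection{Induced conservation laws}

Unlike shadows, conservation laws can be invariant without being local.
To describe them, let $\cW$ act on $V=\Cx[\lambda_A,y^{A'}]$ by letting
$\partial/\partial\mu_{A'}$ act as multiplication by $y^{A'}$ and $\mu_{A'}$ act as
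$-\partial/\partial y^{A'}$. Then $H$ acts as the degree plus two. Let $V_c$ be the space
of homogeneous polynomials of degree $c-2$, that is, of symmetric twistors of
rank $c-2$. Thus $V_1=0$, $\dim V_c=\binom{c+1}{3}$ for $c\geq1$, and $\cD(c,c')$ maps
$V_c$ to $V_{c'}$. Define two subspaces of $V_n$:
\[
U={\rm span}\{\text{monomials with }\deg_\lambda\geq b\},\qquad
U'={\rm span}\{\text{monomials with }\deg_y<b\}.
\]

\begin{thm}\label{thm:main}
Every invariant conservation law of \eqref{pot} is the sum of a local law and a
law $\sum_{j,k}J_{jk}(\psi_j,\bar\psi_k)$ with
\begin{equation}
q(J_{jk})=m_j\,z\,\bar m_k,\qquad z\in\cD(n,n).
\label{inv}
\end{equation}
A law of the form \eqref{inv} exists if and only if $zU\subset U'$. It is then
invariant, and it is local if and only if $z$ acts as zero on $V_n$.
The invariant laws modulo the local laws are isomorphic to
\[
\{Z\in{\rm End}\,V_n:\ ZU\subset U'\},
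\]
which has dimension \eqref{maindim}.
\end{thm}

Table~\ref{tab:inv} lists the lowest cases. For $a=1$ we have $U=0$, so every
endomorphism of $V_n$ occurs. For the joint potentials of linearized gravity,
the elements $z$ of degree at most two change $\deg_y$ by at most one, so they all
satisfy $zU\subset U'$. They give the helicity and the 15 conformal charges. The
remaining $75$ laws have symbols in $K_{2,2}$, a space of dimension $84$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Spin $s$ & $1$ & $3/2$ & $3/2$ & $2$ & $2$ & $2$\\ \hline
Type $(a,b)$ & $(1,1)$ & $(2,1)$ & $(1,2)$ & $(3,1)$ & $(2,2)$ & $(1,3)$\\ \hline
Dimension & $1$ & $12$ & $16$ & $51$ & $91$ & $100$\\ \hline
\end{tabular}
\caption{Invariant conservation laws modulo local ones}
\label{tab:inv}
\end{table}

We first determine which operators come from currents.

\begin{lem}\label{lem:ideal}
For $c\geq1$, the map $\cD(c,c)\to{\rm End}\,V_c$ is onto, and its kernel is
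$q(\cB(c,-c))$. Also $q(\cB(c,c))=\cD(-c,c)$.
\end{lem}

\Proof{}
A monomial of degree $c-2$ in $\lambda,y$ times a derivative of order $c-2$ acts on
$V_c$ as a nonzero multiple of a matrix unit. So the map is onto. By
Proposition~\ref{prop:bil}, $q(\cB(c,-c))$ is spanned by products $uv^\sharp$ with
$v^\sharp\in\cD(c,1)$. These annihilate $V_c$ because $V_1=0$. By the same proposition,
$q(\cB(c,-c))$ has codimension
\[
\sum_{k\leq c-2}\kappa(k,k)=N(c-2,c-2)=(\dim V_c)^2 ,
\]
so it is the whole kernel. For $\cB(c,c)$ the condition $k\geq c-1$ is automatic,
since $k=l+2c$.
\endProof

\Proof{ of Theorem \ref{thm:main}}
Use Proposition~\ref{prop:lin}, and split the law into its parts of types
$\psi$, $\bar\psi$, $\psi\psi$, $\bar\psi\bar\psi$ and $\psi\bar\psi$. Each homogeneous
Taylor component of a curl is a curl. So a law is invariant, or local, if and
only if each of these parts is.

\emph{Linear parts.}
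Write $E_i(Y)=H_i(C^\infty\otimes Y)$. A law linear in $\psi$ is invariant when it
lies in the kernel of $E_1(R_a^{b+1})\to E_1(R_{a-1}^b)$. The module $X$ in \eqref{seq}
has a finite filtration with one-dimensional quotients on which $p_\alpha$ acts as
zero. For each quotient the complex is the de Rham complex of $\Rl^4$, so
$E_2(X)=0$. Let $Y$ be the image of $R_a^{b+1}$ in $R_{a-1}^b$. The long exact
sequences show that $E_1(Y)\to E_1(R^b_{a-1})$ is injective and that
\[
E_1(R_n)\to E_1(R_a^{b+1})\to E_1(Y)
\]
is exact. So an invariant linear law comes from $E_1(R_n)$, and is local.
The same holds for $\bar\psi$.

\emph{The part $\psi\bar\psi$.}
Put $q_{jk}=q(J_{jk})\in\cD(a,a)$. Invariance means that $J(G\chi,\bar\psi)$ and
$J(\psi,\overline{G\chi})$ are trivial. The term quadratic in $\chi$ is then trivial
as well, by substitution. By \eqref{nat} and the injectivity of $q$, these
conditions are equivalent to
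\[
\mu_1q_{jk}=\mu_0q_{j+1,k},\qquad q_{jk}\lambda_1=q_{j,k+1}\lambda_0 .
\]
By Lemma~\ref{lem:div}, the first gives $q_{jk}=m_jw_k$ with $w_k\in\cD(a,n)$.
Cancelling $m_j$ in the second and applying $\sharp$ gives
$\lambda_1w_k^\sharp=\lambda_0w_{k+1}^\sharp$. By Lemma~\ref{lem:div} again,
$w_k=z\bar m_k$ for a unique $z\in\cD(n,n)$. Conversely, any matrix of the form
\eqref{inv} satisfies both conditions.

By Lemma~\ref{lem:ideal}, currents $J_{jk}$ satisfying \eqref{inv} exist if and only
if every $m_jz\bar m_k$ annihilates $V_a$. The spaces $\bar m_kV_a$ span $U$. The $m_j$
act as the derivatives of order $b$ in $y$, so their common kernel in $V_n$ is $U'$.
The existence condition is therefore $zU\subset U'$.

By \eqref{nat}, a local law $J'(\phi,\bar\phi)$ has matrix $m_jq(J')\bar m_k$. Since $z$
is unique, the law \eqref{inv} is local if and only if $z\in q(\cB(n,-n))$. By
Lemma~\ref{lem:ideal}, this says that $z$ acts as zero on $V_n$.

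\emph{The parts $\psi\psi$ and $\bar\psi\bar\psi$.}
The polarization of an invariant $\psi\psi$ law becomes trivial when either
argument is replaced by $G\chi$. The same two divisions give
$q_{jk}=m_jzm_k^\sharp$ with $z\in\cD(-n,n)$. By Lemma~\ref{lem:ideal}, $z=q(J')$ for some
$J'\in\cB(n,n)$. So the law is equivalent to $J'(\phi,\phi)$ and is local. The part
$\bar\psi\bar\psi$ follows by conjugation.

Finally, $\cD(n,n)$ maps onto ${\rm End}\,V_n$, which gives the stated isomorphism.
Counting monomials,
\[
\dim U=\dim V_n/U'=\sum_{i=b}^{n-2}(i+1)(n-1-i).
\]
The condition $ZU\subset U'$ has codimension $\dim U\cdot\dim V_n/U'$, and
\eqref{maindim} follows.
\endProof

\begin{cor}\label{cor:max}
Let $F=d\bA$. Every invariant conservation law of the joint system \eqref{jps},
of any order, is the sum of a local conservation law of Maxwell's equations
and a constant multiple of the helicity current
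\[
\bC_\beta F^{\alpha\beta}-\bA_\beta\,{*F}^{\alpha\beta}.
\]
No nonzero linear combination of the 14 Killing-Yano conservation laws of
\cite{AT} is invariant.
\end{cor}

\Proof{}
Here $V_2=\Cx$ and $U=0$, so the quotient in Theorem~\ref{thm:main} is
one-dimensional. The helicity current is invariant, because its variation is
the curl of a combination of $F$ and $*F$ with the gauge functions as
coefficients. It is shown in \cite[Sec.~V]{AT} that the helicity and the 14
Killing-Yano laws are linearly independent and have weight at most one.

A law \eqref{inv} whose $z$ has symbol in $K_{k,k}$ has weight $k+1$, and it can be
local only if $k\geq1$. The nonzero invariant laws of type $\psi\psi$ have weight
at least three. So the invariant quadratic laws of weight at most one form
a one-dimensional space, given by constant $z$, and are not local.
The helicity spans this space, and both statements follow.
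\endProof

The counts for Maxwell's equations are collected in Table~\ref{tab:max}.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}\hline
Order or weight at most & $0$ & $1$ & $2$\\ \hline\hline
Linear symmetries of \eqref{jps} & $8$ & $208$ & $1440$\\ \hline
Shadows modulo local ones & $0$ & $14$ & $208$\\ \hline
Quadratic conservation laws & $4$ & $84$ & $840$\\ \hline
Invariant quadratic laws & $0$ & $1$ & $16$\\ \hline
Local quadratic laws & $0$ & $0$ & $15$\\ \hline
\end{tabular}
\caption{Real dimensions for the joint potential system in Lorentz gauge}
\label{tab:max}
\end{table}

\section{Concluding remarks}
\label{sec:concl}

The potential systems \eqref{pot} have infinitely many nonlocal conservation laws,
but only finitely many independent ones, modulo local laws, are invariant.
The classification is constructive. Given $z$ with $zU\subset U'$, one writes each
entry $m_jz\bar m_k$ as a sum of products $uv^\sharp$ by Step~2 of
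Proposition~\ref{prop:bil}. The current is the corresponding sum of terms
$T(L_u\psi_j,L_v\bar\psi_k)$.

It was anticipated in \cite{AT} that the Killing-Yano currents would yield
gauge-invariant constants of motion. Corollary~\ref{cor:max} shows that this
requires a further prescription fixing the residual gauge freedom, such as
the transverse gauge used for optical spin in \cite{AAB}.

Our results concern Minkowski space and the gauge-fixed systems \eqref{pot}.
On a curved background the primed indices of $\psi$ couple to the spin connection,
and the splitting into $b+1$ independent fields generally fails. The problem
raised in \cite{AT} for the Schwarzschild and Kerr spacetimes is therefore not
addressed here.

\end{document}
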